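\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{On the removal of quadratic divergences at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite set of Feynman graphs there is a four-dimensional propagator
cutoff, which may be of Pauli-Villars type, in which all massless tadpoles
vanish. Each graph then diverges at most logarithmically, without
counterterms, and obeys a multiloop form of the Delbourgo-Scadron lemma. In
quartic scalar theories the cutoff can be real and independent of the masses
and couplings. No cutoff of fixed shape achieves this for all graphs at once,
but one whose shape changes slowly with the cutoff scale does.
\end{abstract}

\maketitle

Dimensional regularization never displays a quadratic divergence, since it
assigns zero to integrals without a scale. Delbourgo and Scadron \cite{DS}
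observed that at one loop any scheme with $\int d^4q/q^2=0$ will do as well.
In Euclidean form, with $\bar d^4q=d^4q/(2\pi)^4$, their lemma reads
\begin{equation}
\left(m^2\frac{d}{dm^2}-1\right)\int\frac{\bar d^4q}{q^2+m^2}
=\frac{m^2}{16\pi^2}. \label{old}
\end{equation}
They also treated one overlapping two-loop Yukawa graph, and left higher orders
as an expectation. The separation of divergent pieces at higher loops has since
been organized in implicit and four-dimensional regularization \cite{IR}, and
Fujikawa \cite{F} has argued heuristically that a mass-independent counterterm
removes every quadratic divergence of $\phi^4$ theory. In those treatments the
unwanted terms are dropped or subtracted. Cutoffs in which they actually
{\em vanish} are the `enhanced regulators' of Padilla and Smith \cite{PS},
constructed at one loop, where the condition to be met is linear. Beyond one
loop a cutoff placed in the propagators must meet a growing number of nonlinear
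conditions. This note shows that they can be solved through any finite order,
and cannot be solved to all orders.

We work in four Euclidean dimensions. A vertex may carry any homogeneous
polynomial in momenta and masses, and a line $e$ carries
$$K(q^2/\Lambda^2)\,\Delta_e(q),\qquad \Delta_e=n_e/(q^2+m_e^2),\quad m_e>0,$$
where $n_e$ is another such polynomial; spin indices are suppressed. By a
{\em cutoff function} we mean a smooth, real or complex $K$ on $[0,\infty)$ with
$K(0)=1$ and
\begin{equation}
\|K\|_j\equiv\sup_{x>0}\,(1+x)^s|(x\partial_x)^jK(x)|<\infty,
\qquad j=0,1,\ldots \label{norm}
\end{equation}
Here $s\ge2$ is large enough for the graphs in hand \cite{f1}. For a
one-particle irreducible (1PI) graph $G$, let $I_G$ be the amplitude, $L$ the
number of loops and $\omega$ the superficial degree of divergence, and let $z$
collect the external momenta and the masses. There are three results.

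(i) Each 1PI graph $\gamma$ has a massless tadpole $T_\gamma$, defined in
(\ref{T}) below. It is a polynomial in $z$ of degree less than
$\omega(\gamma)$, and zero if $\omega(\gamma)\le0$. Discarding the tadpoles of
$G$ and its subgraphs leaves
\begin{equation}
\bar I_G=P_G(z)\ln^L\!\Lambda+\sum_{j<L}a_j(z)\ln^j\!\Lambda+O(\Lambda^{-\eta})
\label{logs}
\end{equation}
for any $\eta<1$, where $P_G$ is a polynomial independent of $K$. Moreover
\begin{equation}
\lim_{\Lambda\to\infty}(z\cdot\partial_z-\omega)^L\,\bar I_G=(-1)^LL!\,P_G(z),
\label{lemma}
\end{equation}
which is the $L$-loop form of (\ref{old}).

(ii) Take any finite set of graphs and any cutoff function $K_0$, and let $r$
count the coefficients of the tadpoles of all their 1PI subgraphs. There are
scales $\lambda_i>0$ and arbitrarily small complex $\epsilon_i$ such that all
these tadpoles vanish for
\begin{equation}
K(x)=\Big(1-\sum_{i=1}^r\epsilon_i\Big)K_0(x)
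+\sum_{i=1}^r\epsilon_iK_0(x/\lambda_i). \label{K}
\end{equation}
Then nothing needs discarding, and (\ref{logs}) and (\ref{lemma}) hold for the
{\em unsubtracted} $I_G$. For quartic scalar graphs with external legs and real
$K_0$, the $\epsilon_i$ can be real.

(iii) For every cutoff function, infinitely many $\phi^4$ self-energy graphs
diverge quadratically.

The main result is (ii); to our knowledge neither it nor its limit (iii) has
been given before. Statement (i) follows from Bogoliubov's subtraction
recursion, with subtractions at zero mass as in \cite{LZ}, and from the
flow-equation method \cite{P} applied graph by graph (compare \cite{BLM}). We
derive it in full because the proof of (ii) needs its estimates.

To establish (i), multiply every line by $\theta(q^2/\mu^2)$, where $\theta(x)$
is smooth and real, zero for $x\le\frac12$ and one for $x\ge1$. All amplitudes
are then smooth in $z$, even at $z=0$. A subgraph will mean a set of lines with
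their end vertices, all other half-lines at those vertices being its external
legs. For any connected $G$, discarding the tadpoles means forming
\begin{equation}
\bar I_G=\sum_F I_{G/F}. \label{R}
\end{equation}
Here $F$ runs over all sets of vertex-disjoint 1PI subgraphs, each with at least
one line, and in $G/F$ each $\gamma\in F$ is shrunk to a vertex carrying the
$\mu$-independent polynomial $-T_\gamma$. The empty set gives $I_G$. For a
reducible graph, (\ref{R}) factorizes into the $\bar I$ of its 1PI blocks, its
remaining vertices and the lines joining them.

Let $G$ be 1PI. The derivative in $\mu$ acts on one unshrunk line $e$ at a time,
and the sets $F$ which avoid $e$ are exactly those of the connected graph $G-e$
obtained by cutting it. Hence
\begin{equation}
-\mu\partial_\mu\bar I_G=\sum_e\int\bar d^4k\,\frac{2k^2}{\mu^2}\,
\theta'\Big(\frac{k^2}{\mu^2}\Big)K\Big(\frac{k^2}{\Lambda^2}\Big)
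\Delta_e(k)\,\bar I_{G-e}(z,k,-k). \label{flow}
\end{equation}
This holds whether or not divergences overlap. Put $t=\ln(\Lambda/\mu)\ge0$ and
$\bar I_G=\mu^\omega f(z/\mu,t)$, and call the right side
$\mu^\omega\rho(z/\mu,t)$, so that
\begin{equation}
(\partial_t+z\cdot\partial_z-\omega)f=\rho. \label{pde}
\end{equation}
Let $h$ be $f$ with the term $F=\{G\}$ omitted. Both $h$ and $\rho$ involve only
tadpoles with fewer than $L$ loops. Since $h$ also solves (\ref{pde}),
$$h(z,t)=e^{\omega t}h(e^{-t}z,0)+\int_0^te^{\omega u}\rho(e^{-u}z,t-u)\,du .$$
Let a subscript $n$ denote the Taylor term of degree $n$ at $z=0$, and a
subscript $>$ what remains after all terms with $n\le\omega$ are removed. We
define, recursively in $L$,
\begin{equation}
T_G=\sum_{0\le n<\omega}\Lambda^{\omega-n}\Big[h_n(z,0)
+\int_0^\infty e^{-(\omega-n)u}\rho_n(z,u)\,du\Big]. \label{T}
\end{equation}
Subtracting this from the amplitude gives
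\begin{align}
f_n&=-\int_0^\infty e^{-(\omega-n)u}\rho_n(z,t+u)\,du\qquad(n<\omega),\nonumber\\
f_\omega&=h_\omega(z,0)+\int_0^t\rho_\omega(z,u)\,du,\label{sol}\\
f_>&=e^{\omega t}h_>(e^{-t}z,0)+\int_0^te^{\omega u}\rho_>(e^{-u}z,t-u)\,du.
\nonumber
\end{align}
When $\omega<0$ only the last line is present. That line is controlled by
Taylor's theorem: for smooth $g$, each $z$-derivative of
$e^{\omega u}g_>(e^{-u}z)$ is bounded on a ball about the origin by a constant
times $e^{-u}$. The constant involves only finitely many derivatives of $g$ on
the ball.

Say that a function is of {\em type} $L$ if it is a polynomial in $t$ of degree
at most $L$, with coefficients smooth in $z$, plus a remainder which is
$O(e^{-\eta t})$ with all its $z$ and $t$ derivatives, for bounded $z$ and every
$\eta<1$. Types add under multiplication. We claim that $f$ is of type $L$.
Assume this for fewer loops. The blocks of $G-e$ have $L-1$ loops in total, and
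the scaled momentum in (\ref{flow}) lies in the shell $\frac12\le k^2\le1$. The
cut line and the joining lines are of type 0, because $\theta$ removes their
singularity and $K(e^{-2t}q^2)=1+O(e^{-2t})$. So $\rho$ is of type $L-1$, and
(\ref{T}) converges.

Now insert the polynomial part of $\rho$ in (\ref{sol}), extend the last
integral to infinity and omit the term in $h_>$. To the middle line add the
integral over $0<u<\infty$ of the remainder of $\rho_\omega$. The outcome is a
polynomial in $t$ of degree at most $L$, which solves (\ref{pde}) with the
polynomial part of $\rho$ as source. By the Taylor bound it differs from $f$ by
$O(e^{-\eta t})$, together with all $z$-derivatives. Equation (\ref{pde}) then
gives the same for the $t$-derivatives, which proves the claim. Only the middle
line of (\ref{sol}) raises the degree in $t$, so the coefficient of $t^L$ is
\begin{equation}
P_G=\frac1L\times(\text{coefficient of }t^{L-1}\text{ in }\rho_\omega).
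\label{P}
\end{equation}
This is the familiar one-loop recursion for leading logarithms. Its right side
is built from the $P$'s of the blocks with $K$ replaced by 1, so by induction it
does not depend on $K$. Also $\mu^{\omega-n}f_n\to0$ as $\mu\to0$ for $n<\omega$.
The coefficients of $T_G$ are therefore the Taylor coefficients of the graph at
zero masses and momenta, with inner tadpoles discarded, in the limit $\mu\to0$.
They contain no scale but $\Lambda$, which justifies their name.

It remains to remove the infrared cutoff. Fix $\mu$, and on each unshrunk line
of the original sum (\ref{R}) write $1=\theta+(1-\theta)$. Collect the terms in
which a given set $S$ of lines carries $1-\theta$. The sum over $F$ then
factorizes into the $\bar I$, with infrared cutoff, of the components of $G-S$.
These are integrated against the lines of $S$, whose momenta are bounded by
$\mu$ and whose propagators are bounded since $m_e>0$. Each term is thus a
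polynomial in $\ln\Lambda$ plus a remainder which is $O(\Lambda^{-\eta})$ with
all its $\ln\Lambda$ derivatives, uniformly on compact sets of $z$ with positive
masses. As $G$ is 1PI, $G-S$ has fewer than $L$ loops unless $S$ is empty, and
(\ref{logs}) follows. Finally $\bar I_G$ is homogeneous of degree $\omega$ in
$(z,\Lambda)$, so $z\cdot\partial_z-\omega$ acts on it as
$-\Lambda\partial_\Lambda$, and this gives (\ref{lemma}).

For the one-loop tadpole graph, (\ref{P}) gives $P=-m^2/8\pi^2$, and
(\ref{lemma}) reduces to (\ref{old}). For the scalar bubble $P=1/8\pi^2$.
Cutting the three lines of the sunset graph in turn then yields, at any external
momentum,
$$(z\cdot\partial_z-2)^2\,\bar I_{\rm sunset}\to
-\frac{m_1^2+m_2^2+m_3^2}{64\pi^4}.$$

We turn to (ii). The recursion (\ref{R})--(\ref{sol}) makes sense for any $K$
obeying (\ref{norm}), {\em whatever the value of $K(0)$}. To see this, repeat
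the induction with `type $L$' replaced by `all $z$-derivatives are $O((1+t)^L)$
for bounded $z$'. Besides the initial data at $t=0$, which are controlled by
(\ref{norm}) \cite{f1}, $K$ enters only as $K(e^{-2t}q^2)$ with
$q^2\ge\frac12$. The $q$-derivatives of this factor are bounded by the $\|K\|_j$
uniformly in $t$. So the induction goes through, with constants that are
uniform over any family of functions on which each $\|K\|_j$ is bounded.

Two properties follow from the same induction. First, on the span of finitely
many functions $K$, each coefficient of $T_\gamma[K]$ is a homogeneous
polynomial whose degree is the number of lines of $\gamma$. Second, suppose that
$K_a\to K$ with all derivatives at each $x>0$, while every $\|K_a\|_j$ stays
bounded. Dominated convergence in the initial data and in (\ref{flow}),
(\ref{T}) and (\ref{sol}) then gives
\begin{equation}
T_\gamma[K_a]\to T_\gamma[K]. \label{cont}
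\end{equation}
The normalization $K(0)$ is {\em not} continuous in this sense. Indeed as
$\delta\to0$ the function $K_0(x/\delta)$ tends to zero at each $x>0$, with its
norms bounded by those of $K_0$, yet it equals 1 at the origin. The proof rests
on this difference.

We use two classical facts. Any $r$ homogeneous polynomials of positive degree in
more than $r$ complex variables have a nonzero common root. If they are real and
of odd degree they have a nonzero real one, because by the Borsuk-Ulam theorem
every odd continuous map from the sphere $S^r$ to ${\bf R}^r$ has a zero.

Call a set of distinct scales $\sigma_1,\ldots,\sigma_l$ {\em rootless} if the
$r$ equations
$$T_\gamma\Big[\sum_{i=1}^lc_iK_0(x/\sigma_i)\Big]=0$$
have only the solution $c=0$. The empty set is rootless, and no set with $l>r$
is. Choose a rootless set of the largest size, and adjoin a further scale
$\delta$. The enlarged set is not rootless. Hence for every small $\delta$ there
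is a unit vector $(c_0,c_1,\ldots,c_l)$, depending on $\delta$, such that all
the tadpoles vanish for
$$K^\delta(x)=c_0K_0(x/\delta)+\sum_{i=1}^lc_iK_0(x/\sigma_i).$$
Let $\delta\to0$ along a sequence on which these vectors converge, say to $c^*$.
By (\ref{cont}) the tadpoles vanish for $\sum_{i\ge1}c_i^*K_0(x/\sigma_i)$.
Since the $\sigma_i$ are rootless, $c_1^*=\cdots=c_l^*=0$ and $|c_0^*|=1$. Far
enough along the sequence, therefore, $K^\delta(0)=c_0+\cdots+c_l\neq0$, and we
may put
$$K(x)=K^\delta(\delta x)/K^\delta(0).$$
The division preserves the homogeneous equations, and the dilation merely
rescales $\Lambda$. This $K$ has the form (\ref{K}), with
$\lambda_i=\sigma_i/\delta$ and $\epsilon_i=c_i/K^\delta(0)\to0$ for $i\le l$,
the other $\epsilon_i$ being zero.

In a quartic scalar theory, a 1PI subgraph of a connected graph with external
legs has an even number $E\ge2$ of legs, and $\omega=4-E$. Only self-energy
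subgraphs have tadpoles, and one with $V$ vertices has $2V-1$ lines. All the
equations are thus of {\em odd} degree, so for real $K_0$ the argument applies
with real $c_i$. This completes the proof of (ii).

A renormalizable theory has only finitely many 1PI graphs with $\omega>0$ and at
most $N$ loops, so a single $K$ frees all its Green functions of power
divergences through $N$ loops. In the quartic case each tadpole is a constant
times $\Lambda^2$, the amplitudes being even in $z$, and the couplings factor
out. One real $K$ then serves for any number of fields and all masses and
couplings. If we start from $K_0=\prod_{j=1}^s(1+x/j)^{-1}$, partial fractions
turn $K/(q^2+m^2)$ into a finite sum of ordinary propagators, so the scheme is a
Pauli-Villars regularization \cite{PV}.

At two loops a real solution can be written down. Set $\Lambda=1$ and take
\begin{equation}
K(x)=(2+\kappa)e^{-x}-(1+2\kappa)e^{-x/2}+\kappa e^{-x/3}. \label{two}
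\end{equation}
At separation $\xi$, with $y=\xi^2/4$, the Fourier transform of $e^{-q^2/j}/q^2$
is $(1-e^{-jy})/16\pi^2y$. The massless propagator is therefore
$(1-e^{-y})^2(1-\kappa e^{-y})/16\pi^2y$. Its value at $y=0$ is the one-loop
tadpole, which vanishes for every $\kappa$. The graph with one tadpole loop
mounted on another has $T=0$, being $O(\mu^2\ln\mu)$ at $z=0$. There remains the
sunset, for which $d^4\xi=16\pi^2y\,dy$ gives
$$(16\pi^2)^2\,T=\int_0^\infty\frac{dy}{y^2}(1-e^{-y})^6(1-\kappa e^{-y})^3
=J_0-3\kappa J_1+3\kappa^2J_2-\kappa^3J_3,$$
where $J_k=\sum_{i=0}^6(-1)^i\binom6i(i+k)\ln(i+k)$. This cubic decreases
strictly with $\kappa$, so it has one real root, $\kappa\approx6.54$. With that
value no $\phi^4$ Green function has a quadratic divergence through two loops.

Some cautions are in order. The choice $\kappa=0$ in (\ref{two}) makes the
regularized $\int d^4q/q^2$ vanish but leaves the sunset tadpole positive, so
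the one-loop condition of \cite{DS} is not sufficient at higher orders. Next,
complex coefficients cannot always be avoided in (ii). In the Yukawa model of
\cite{DS} the tadpole of the one-loop meson self-energy is proportional to
$\int_0^\infty K^2dx$, which no real $K$ can annul. With complex $\epsilon_i$,
(ii) covers that model through any order, including the overlapping graph
studied there.

Furthermore, although the constant in (\ref{lemma}) is common to all cutoff
functions, beyond one loop it need not agree with dimensional regularization.
For a chain of $L$ scalar bubbles (\ref{lemma}) gives $L!\,(-1/8\pi^2)^L$. In
$4-2\varepsilon$ dimensions each bubble is $1/16\pi^2\varepsilon+O(1)$ and the
chain has degree $-2\varepsilon L$, so the same operator gives
$L^L(-1/8\pi^2)^L$. Lastly, we claim nothing about Ward identities, and the
warning in \cite{DS} about a finite photon mass still applies.

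One may now ask whether a single $K$ can serve at all orders. To prove (iii),
consider the self-energy graph $G_n$ made of a chain of $n\ge1$ bubbles whose
end vertices carry the external legs and are joined by one more line. A subgraph
on $V\le n$ of its $n+1$ vertices has at most $2V-2$ lines, so $G_n$ has no
proper self-energy subgraph. Thus $I_{G_n}=\bar I_{G_n}+T_{G_n}$, and the
tadpole is simply the massless integral at zero momentum:
$$T_{G_n}=\frac{\Lambda^2}{(16\pi^2)^{n+1}}\int_0^\infty K(x)\beta(x)^n\,dx,
\qquad
\beta(k^2)=16\pi^2\!\int\!\bar d^4q\,\frac{K(q^2)K((q+k)^2)}{q^2(q+k)^2}.$$
For $|k|\ge1$ the function $\beta$ is bounded, since one of $|q|$ and $|q+k|$ is
at least $\frac12$ and $K(q^2)/q^2$ is integrable. For $|k|\le1$, replace
$K((q+k)^2)$ by $K(q^2)$. These differ by at most a constant times
$|k|(|q|+|q+k|)$, so the error is at most a constant times
$$|k|\int d^4q\,|K(q^2)|\,\big(|q|^{-3}+|q+k|^{-3}\big)=O(|k|).$$
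The angular average of $1/(q+k)^2$ is $1/\max(q^2,k^2)$, whence
$$\beta(x)=-\ln x+b+O(\sqrt x),\qquad
b=1+\int_0^1\frac{K^2-1}{x}\,dx+\int_1^\infty\frac{K^2}{x}\,dx .$$
It follows that for $|u|<1$
$$\sum_{n\ge0}\frac{u^n}{n!}\int_0^\infty K\beta^n\,dx
=\int_0^\infty Ke^{u\beta}\,dx=\frac{e^{ub}}{1-u}+H(u).$$
Here $H$ is holomorphic for $|u|<\frac32$, because
$Ke^{u\beta}=e^{ub}x^{-u}[1+O(\sqrt x)]$ on $x\le1$. The pole at $u=1$ fixes the
large-order coefficients:
\begin{equation}
T_{G_n}=\frac{n!\,e^b\Lambda^2}{(16\pi^2)^{n+1}}\,[1+o(1)],\qquad n\to\infty.
\label{ren}
\end{equation}
This growth is an infrared renormalon, whose connection with power divergences
is well known \cite{Ren}. What matters here is that the cutoff enters its
residue only through $e^b$, which cannot vanish for any real or complex $K$. So
$G_n$ diverges quadratically for all large $n$, as asserted. The statement
concerns individual graphs, and does not exclude cancellations between graphs in
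a particular model.

The obstruction disappears if the shape of the cutoff may depend on $\Lambda$.
Enumerate the 1PI graphs of the theory and take $K_0=e^{-x}$. By (ii) there is a
$K_N$, within $1/N$ of $K_0$, which annuls the tadpoles of the first $N$ graphs
and their subgraphs. By (i) we can choose increasing $\Lambda_N\to\infty$ such
that, for $\Lambda\ge\Lambda_N$, those graphs computed with $K_N$ satisfy
$$\big|I_G/\ln^L\!\Lambda-P_G\big|\le1/N,\qquad
\big|(z\cdot\partial_z-\omega)^LI_G-(-1)^LL!\,P_G\big|\le1/N$$
whenever $|z|\le N$ and all $m_e\ge1/N$. Now use $K_N$ for
$\Lambda_N\le\Lambda<\Lambda_{N+1}$. In this one four-dimensional scheme
{\em every} unsubtracted graph grows at most like $\ln^L\Lambda$ and obeys
(\ref{lemma}). For the Green functions of quartic scalar theories the scheme can
be real.

In summary, the absence of power divergences requires neither continuation in
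the dimension, nor counterterms, nor a cancellation between bosons and fermions.
Through any given order it can be secured by the shape of the cutoff alone, and
to secure it graph by graph at all orders that shape must keep changing as
$\Lambda$ grows. Heavy physical masses still appear in the coefficients of
(\ref{logs}), so the sensitivity of a light scalar to real heavy particles is
unaffected.

\begin{thebibliography}{99}
\bibitem{f1} In each graph $G/F$ of (\ref{R}), take as loop momenta those of the
lines outside a spanning tree. Each brings a factor $O((1+k^2)^{-s})$, while the
rest of the integrand and all its $z$-derivatives grow at most like a fixed
power. For large $s$ the integrals and their $z$-derivatives therefore converge
absolutely, with bounds in terms of the $\|K\|_j$ and the inserted tadpoles. For
quartic scalar graphs $s=2$ suffices, and $e^{-x}$ obeys (\ref{norm}) for
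every $s$.
\end{thebibliography}

\end{document}
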